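\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Weak annihilation and CP violation in the decay mode $B\to\pi\gamma\gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Standard Model amplitude for non-resonant $B\to\pi\gamma\gamma$ is derived
at leading power in $\Lambda/m_b$ and lowest order in $\alpha_s$. For charged
mesons its largest part is weak annihilation, which we obtain in closed form for
all photon helicities and for diphoton masses down to $q^2\sim m_b\Lambda$.
Compared with the dipole and triangle amplitudes known so far, it raises the
continuum rate between $1.7$ and $2.6$~GeV by a factor of about $50$, and the
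CP-odd rate difference in the charmonium region by more than a factor of ten. At
a diphoton mass of $4.1$~GeV and equal photon energies, the lowest-order CP
asymmetry changes from $+0.03$ to $-0.37$.\\
{\bf Keywords}: Rare B decay, CP violation, QCD factorization\\
{\bf PACS}: 13.20.He, 13.40.Hq, 11.30.Er
\end{abstract}

\section{Introduction}

In a $b\to d$ transition the three CKM products have similar sizes and different
phases. Radiative decays of this type can therefore show large CP asymmetries.
The decay $B\to\pi\gamma$ is forbidden by angular momentum, so
$B\to\pi\gamma\gamma$ is the simplest radiative mode with a single pion. The
quark level amplitude is known from $b\to s\gamma\gamma$ \cite{quark}. The first
studies of $B\to K\gamma\gamma$ combined its triangle diagram with resonance
models \cite{Kmodels}, and radiation from the spectator was estimated in a quark
model \cite{IJM}.

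Choudhury, Joshi, Mahajan and McKellar \cite{CJMM} studied the pion mode. They
found a branching ratio of $1.7\times10^{-6}$, nearly all from the $\eta$ peak,
and an integrated CP asymmetry of $1.7\times10^{-4}$, generated by the
interference of the up and charm triangles. The most systematic treatment is that
of Hiller and Safir \cite{HS}, who expanded the $B\to K\gamma\gamma$ amplitude in
$1/m_b$ near the centre of the Dalitz plot. They showed that the dipole operator
contributes at the same order as the triangle. They also identified the leading
weak annihilation diagrams and observed that these are not power suppressed.
Annihilation is CKM suppressed for the kaon, and they gave only a dimensional
estimate of it. To our knowledge it has not been calculated for either mode.

For the pion there is no such CKM suppression, and annihilation is a
colour-allowed tree process competing with loops. We calculate it here by QCD
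factorization \cite{BBNS}. We also cover the region $q^2\sim m_b\Lambda$, which
lies outside the expansion of \cite{HS} and contains the window between the
$\eta'$ and the $\eta_c$. There the amplitude has a strong phase at lowest order,
as is known to happen in $B\to\pi\ell^+\ell^-$ \cite{BFS}. We then derive the CP
asymmetry. Its main source is the interference of annihilation with the charm
triangle.

Section 2 puts the known contributions in helicity form, which fixes their signs
relative to the new one. Section 3 contains the calculation of annihilation and
Section 4 the observables. We work at lowest order in $\alpha_s$ throughout and
do not attempt a proof of factorization to all orders.

\section{Effective Hamiltonian and form factor contributions}

With $\lambda_f=V_{fb}V_{fd}^*$ and $D_\mu=\partial_\mu+ieQA_\mu$, we use
\be
{\cal H}_{\rm eff}=\frac{4G_F}{\sqrt2}\sum_{f=u,c}\lambda_f
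\left[C_1O_1^f+C_2O_2^f+C_7O_7\right],
\ee
where
\begin{gather*}
O_1^f=(\bar d_i\gamma^\mu P_Lf_j)(\bar f_j\gamma_\mu P_Lb_i),\qquad
O_2^f=(\bar d_i\gamma^\mu P_Lf_i)(\bar f_j\gamma_\mu P_Lb_j),\\
O_7=\frac{e\,m_b}{16\pi^2}\,\bar d\sigma^{\mu\nu}P_Rb\,F_{\mu\nu}.
\end{gather*}
We write $a_1=C_2+C_1/3$ and $a_2=C_1+C_2/3$. As in \cite{HS} we omit the QCD
penguin operators, whose coefficients are below $0.03$. The pion and the light
quarks are taken to be massless.

The momenta are $p_B=m_Bv=p+k_1+k_2$ and $q=k_1+k_2$. In intermediate steps we
set $m_B=1$. The Dalitz variables are
\be
s=q^2,\qquad s_i=2p\cdot k_i,\qquad x_i=2E_i=s+s_i,\qquad s+s_1+s_2=1 .
\ee
We take $s_1$ and $s_2$ of order one, and $s$ of order $\Lambda/m_B$ or larger.

We use spinors with $\slashed k=|k\ra[k|+|k]\la k|$ and $P_R|k\ra=|k\ra$. The
decay is planar, so their products can be chosen real:
\be
\la12\ra=\sqrt s,\qquad \la2p\ra=\sqrt{s_2},\qquad \la p1\ra=\sqrt{s_1},\qquad
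[ij]=\la ji\ra .
\label{spinors}
\ee
The polarization vectors of the outgoing photons are
\be
\epsilon_i^{+\mu}=\frac{\la p|\gamma^\mu|i]}{\sqrt2\,\la pi\ra},\qquad
\epsilon_i^{-\mu}=-\frac{[p|\gamma^\mu|i\ra}{\sqrt2\,[pi]} .
\ee
With $\Sigma_i=\slashed\epsilon_i\slashed k_i$ they satisfy
\be
p\cdot\epsilon_i=0,\qquad 2k_1\cdot\epsilon_2^\pm=\sqrt{2ss_1/s_2},\qquad
\Sigma_i^+=\sqrt2\,|i][i|,\qquad \Sigma_i^-=-\sqrt2\,|i\ra\la i| .
\label{pol}
\ee
Emission of photon 2 from an outgoing quark of momentum $l$, from an outgoing
antiquark of momentum $l$, or from the $b$ quark inserts, respectively,
\be
eQ\,\frac{2l\cdot\epsilon_2+\Sigma_2}{2l\cdot k_2},\qquad
-eQ\,\frac{2l\cdot\epsilon_2-\Sigma_2}{2l\cdot k_2},\qquad
-eQ_d\,\frac{2k_1\cdot\epsilon_2+\Sigma_2}{x_2}
\label{legs}
\ee
next to the external spinor. Here $Q$ is the charge of the quark field. The
helicity amplitudes are normalized by
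\be
\la\pi^-\gamma_{h_1}\gamma_{h_2}|{\cal H}_{\rm eff}|B^-\ra
={\cal N}\left(\lambda_uH^u_{h_1h_2}+\lambda_cH^c_{h_1h_2}\right),\qquad
{\cal N}=\frac{\sqrt2\,G_F\,\alpha\,m_B^2}{\pi}.
\label{norm}
\ee
The $(+-)$ amplitude always follows from $(-+)$ by $1\leftrightarrow2$.

Consider $O_7$ first. At large recoil \cite{Charles},
$\la\pi^-|\bar d\,\Gamma b|B^-\ra=\frac12f_+\Tr[\slashed p\,\Gamma(1+\slashed v)]$.
The vertex gives $\sigma^{\mu\nu}F_{\mu\nu}P_R\to2\Sigma_1P_R$, so the photon
emitted there has negative helicity. Attaching the other photon with
Eq.~(\ref{legs}) contributes
\be
-\frac D2\,\la p|\left[\frac{\Sigma_2\Sigma_1}{s_2}
-\frac{\Sigma_1(2k_1\cdot\epsilon_2+\Sigma_2)}{x_2}\right]\slashed v|p],
\qquad D=Q_dC_7\frac{m_b}{m_B}f_+(q^2),
\ee
to $H^f$. Equations (\ref{spinors}) and (\ref{pol}) give
\[
\la p|\Sigma_1^-\slashed v|p]=\sqrt{2ss_1s_2},\quad
\la p|\Sigma_2^-\Sigma_1^-\slashed v|p]=-2ss_2,\quad
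\la p|\Sigma_1^-\Sigma_2^-\slashed v|p]=-2ss_1 .
\]
The spinor string therefore equals $-2s$ for $h_2=-$ and $-2ss_1/x_2$ for
$h_2=+$. The prefactor $-D/2$ above is the coefficient of
$\lambda_t=-\lambda_u-\lambda_c$; for each of $\lambda_u$ and $\lambda_c$ it
becomes $+D/2$.

The triangle diagram is \cite{quark}
\be
\la\gamma\gamma|\bar f\gamma^\mu\gamma_5f|0\ra
=\frac{3e^2Q_u^2}{4\pi^2}\,\kappa_f\,\frac{q^\mu}{q^2}\,
\Tr[\gamma_5\Sigma_1\Sigma_2].
\ee
The trace is $\pm2s$ for helicities $(\pm\pm)$ and zero otherwise. The loop
functions are $\kappa_u=1/2$ and, with $\beta=\sqrt{1-4m_c^2/q^2}$,
\be
\kappa_c=\begin{cases}
\dfrac12-\dfrac{2m_c^2}{q^2}\arcsin^2\dfrac{\sqrt{q^2}}{2m_c}, & q^2<4m_c^2,\\[3mm]
\dfrac12+\dfrac{m_c^2}{2q^2}\left(\ln\dfrac{1+\beta}{1-\beta}-i\pi\right)^2, & q^2>4m_c^2 .
\end{cases}
\ee
It enters through the Fierz-transformed operator
$a_2(\bar d\gamma^\mu P_Lb)(\bar f\gamma_\mu P_Lf)$. Using
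$\la\pi^-|\bar d\slashed qP_Lb|B^-\ra=f_0/2$ and setting $L=3Q_u^2a_2f_0(q^2)$,
we arrive at
\be
\begin{aligned}
H^f_{--}&=L\kappa_f-2sD+\delta_{fu}W_{--},\\
H^f_{++}&=-L\kappa_f+\delta_{fu}W_{++},\\
H^f_{-+}&=-sD\,s_1/x_2+\delta_{fu}W_{-+},
\end{aligned}
\label{H}
\ee
where $W$ is the annihilation amplitude. The sum $\sum|H^c|^2$ reproduces Eq.~(35)
of \cite{HS} for $f_0=(1-s)f_+$, including the normalization and the sign of the
interference.

The triangle term also agrees with \cite{CJMM}, except for the sign of the up
loop. The Fierz relation used there has a minus sign which is absent for
anticommuting fields. With our sign, the dependence on $\lambda_u$ at fixed
$\lambda_t$ cancels for $m_u=m_c$, as it must.

\section{Weak annihilation contributions}

Without a hard gluon, the spectator either stays soft and ends up in the pion, as
above, or is annihilated at the weak vertex. In the second case the pion is made
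from a compact, energetic $d\bar u$ pair. Soft gluons decouple from such a pair
at leading power \cite{BBNS}, so the operator acts as a product of two
colour-singlet currents,
\be
\frac{4G_F}{\sqrt2}\,\lambda_u\,a_1\,(\bar d\gamma^\mu P_Lu)(\bar u\gamma_\mu P_Lb).
\ee
Our phases are the standard ones, in which $f_+>0$,
$\la0|\bar u\gamma^\mu\gamma_5b|B^-\ra=if_Bp_B^\mu$ and
$\la\pi^-|\bar d\gamma^\mu\gamma_5u|0\ra=-if_\pi p^\mu$.

A spectator of momentum $l$ that emits photon 1 gives the factor
$-eQ_u\Sigma_1/(2k_1\cdot l)$. The average over the $B$ meson is the known
result \cite{KPY}
\be
\la\gamma_1|\bar u\,\Gamma b|B^-\ra=\frac{ie}{4}F_1\,
\Tr[\gamma_5\Sigma_1\Gamma(1+\slashed v)],\qquad
F_1=\frac{Q_uf_B}{x_1\lambda_B},\qquad
\frac1{\lambda_B}=\int_0^\infty\!\frac{d\omega}{\omega}\,\phi_+(\omega).
\label{Bgamma}
\ee
We denote by $\phi_\pm$ the two-particle distribution amplitudes of the $B$ meson
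\cite{GN}. The natural unit for $W$ is
\be
w=2\pi^2a_1Q_u\frac{f_Bf_\pi}{m_B\lambda_B}.
\ee
A matrix element $e^2f_\pi F_1/4$ of the current product corresponds to
$W=w/x_1$. Like $f_+$, the parameter $w$ scales as $(\Lambda/m_B)^{3/2}$.
Diagrams in which the spectator emits no photon lack the factor $1/\lambda_B$ and
are power suppressed.

It is convenient to use current conservation, as is done for annihilation in
$B\to V\gamma$ \cite{GP}. In an external electromagnetic field we write
\be
\la\pi^-|\bar d\gamma^\mu P_Lu|0\ra=\frac{f_\pi}{2}D^\mu\varphi+J^\mu ,
\label{split}
\ee
where $\varphi=e^{ipx}+\dots$ solves $D^2\varphi=0$ with unit charge. The
remainder $J^\mu$ describes the structure of the pion. It is covariantly
conserved and vanishes without a field. In the first term we integrate by parts
and use $D^\mu(\bar u\gamma_\mu P_Lb)=-im_b\,\bar uP_Rb$. This leaves the vertex
of a point-like pion,
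\be
\frac{if_\pi m_b}{2}\,\varphi\;\bar uP_Rb .
\label{yukawa}
\ee
The two parts are separately gauge invariant. At leading power we may put
$m_b=m_B$ in Eq.~(\ref{yukawa}).

\subsection{Contribution due to the pion structure}

Let the $d$ quark carry momentum $up$. The pion projector replaces a left-handed
Dirac string $\Gamma$ by $\frac i4f_\pi\int du\,\phi_\pi(u)\la p|\Gamma|p]$
\cite{LB}. Since $\phi_\pi(u)=\phi_\pi(1-u)$, only one moment appears:
\be
I=\int_0^1\frac{du}{u}\,\phi_\pi(u)\equiv3(1+a_\pi).
\ee
Here $a_\pi$ is the sum of the Gegenbauer moments. The pion pole drops out because
$p\cdot\epsilon_2=0$. We attach photon 2 to both quarks and subtract the term
$\frac i2ef_\pi\epsilon_2^\mu$ contained in $\frac12f_\pi D^\mu\varphi$:
\be
J^\mu=\frac{ief_\pi}{4}\left[\frac{I}{s_2}
\la p|Q_d\Sigma_2\gamma^\mu+Q_u\gamma^\mu\Sigma_2|p]-2\epsilon_2^\mu\right]
=\frac{ief_\pi}{2}\,g_{h_2}\,\epsilon_2^\mu .
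\ee
The last step uses $\la p|\gamma^\mu\Sigma_2^+|p]=2s_2\epsilon_2^{+\mu}$ and
$\la p|\Sigma_2^-\gamma^\mu|p]=-2s_2\epsilon_2^{-\mu}$, which give
\be
g_+=Q_uI-1=1+2a_\pi,\qquad g_-=-Q_dI-1=a_\pi .
\ee
The same current governs the decay of the $W$ boson to $\pi\gamma$ \cite{Wpi}.

By Eq.~(\ref{Bgamma}), the heavy current emits only a photon of negative helicity,
with matrix element $-\frac{i\sqrt2}{4}eF_1\la1|\gamma_\mu\slashed v|1\ra$. We have
$\la1|\slashed\epsilon_2^-\slashed v|1\ra=\sqrt2\,s$ and
$\la1|\slashed\epsilon_2^+\slashed v|1\ra=-\sqrt2\,s_1$. Adding the exchanged
diagram gives
\be
W^{\pi}_{--}=w\,g_-\,s\left(\frac1{x_1}+\frac1{x_2}\right),\qquad
W^{\pi}_{-+}=-w\,g_+\frac{s_1}{x_1},\qquad W^\pi_{++}=0 .
\label{Wpi}
\ee
The two-photon part of $J^\mu$ is contracted with $f_Bp_B^\mu$. Covariant
conservation reduces it to $e^2f_Bf_\pi\,\epsilon_1\cdot\epsilon_2$ times a
constant, which is power suppressed. No propagator here depends on $s$, so
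Eq.~(\ref{Wpi}) holds for small $s$ as well.

\subsection{The point-like contribution at large diphoton mass}

In our gauge the point-like pion does not emit a single photon. The second photon
comes from the $b$ quark or from the $u$ line, which has momentum $k_1$. Equations
(\ref{legs}), (\ref{Bgamma}) and (\ref{yukawa}) give
\be
-\frac{e^2f_\pi F_1}{8}\left(\frac{Q_u}{s}-\frac{Q_d}{x_2}\right)
\Tr\left[\Sigma_1(2k_1\cdot\epsilon_2+\Sigma_2)P_R\right].
\ee
The trace is $-2s$ for $(--)$ and zero for all other helicities. Hence
\be
W^{B}_{--}=\frac{w}{x_1}\left(Q_u-Q_d\frac{s}{x_2}\right)+(1\leftrightarrow2),
\qquad W^B_{-+}=W^B_{++}=0 .
\label{WB}
\ee

As a check, one can skip the splitting (\ref{split}) and attach photon 2 directly
to each leg of the four-quark operator. In units of $w/x_1$ the diagrams are
\[
\begin{array}{c|cccc}
 & u & b & d & \bar u\\ \hline
h_2=- & Q_u(s_1+s_2) & -Q_d\,ss_1/x_2 & -Q_dIs & 0\\
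h_2=+ & Q_us_1 & -Q_ds_1 & 0 & -Q_uIs_1
\end{array}
\]
With $s_1=1-x_2$ and $Q_u-Q_d=1$, the rows add up to $Q_u-Q_ds/x_2+g_-s$ and
$-g_+s_1$. This agrees with Eqs.~(\ref{Wpi}) and (\ref{WB}).

\subsection{The point-like contribution at small diphoton mass}

Now let $s\sim\lambda^2$, where $\lambda^2=\Lambda/m_B$. The soft momentum can no
longer be dropped from the propagator that gave $Q_u/s$. The diagram with both
photons on the spectator line must be recalculated, with soft gluons included.

Take light-like vectors with $v=(n+\bar n)/2$ and $\bar n\propto p$. For any
vector $K$ put $K^+=\bar n\cdot K$ and $K^-=n\cdot K$, and let $K_{R}$, $K_L$ be
its two circular transverse components. Then $q^+=1$, $q^-=s$ and $q_\perp=0$. The
photons have $k_1^+=z$, $k_2^+=\bar z=1-z$ and $k_{iR}=k_{iL}=t_ik_i^+$, with
\be
t_1=\sqrt{s\bar z/z},\qquad t_2=-\sqrt{sz/\bar z},\qquad
t_1t_2=-s,\qquad t_1(t_2-t_1)=-s/z .
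\label{t}
\ee
The chiral blocks of $\slashed K$ and $\slashed\epsilon_i$ are
\be
\hat K=\begin{pmatrix}K^+&K_L\\K_R&K^-\end{pmatrix},\qquad
\hat\epsilon_i^{\,+}=\sqrt2\binom01(1,\;t_i),\qquad
\hat\epsilon_i^{\,-}=\sqrt2\binom1{t_i}(0,\;1),
\ee
up to a sign common to all polarization vectors, which cancels.

Let $\chi=(\chi_1,\chi_2)$ be the soft field $\bar uP_R$ and $h=(h_1,h_2)^T$ the
heavy field $P_Rb$. In this subsection $h_{1,2}$ denote these components. Let
$\Pi\sim\lambda^2$ be the soft covariant momentum acting to the left, equal to $-l$
for a free spectator. The diagram is $\frac i2f_\pi e^2Q_u^2\,T$, with
\be
T=\big\la\chi\,\hat\epsilon_1(\hat k_1+\hat\Pi)^{-1}\hat\epsilon_2
(\hat q+\hat\Pi)^{-1}h\big\ra,\qquad \la\dots\ra\equiv\la0|\dots|B^-\ra .
\label{T}
\ee
We need $T$ to order $\lambda^{-2}$. The components of $\Pi$ do not commute, and
keeping their order accounts for the soft gluons.

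With $N=-if_B/4$, the soft matrix elements are
\be
\begin{gathered}
\la\chi_1\,\delta(\omega+\Pi^-)h_1\ra=N\phi_+(\omega),\qquad
\la\chi_2\,\delta(\omega+\Pi^-)h_2\ra=N\phi_-(\omega),\\
\Big\la\Big(\chi_2+\chi_1\frac1{\Pi^-}\Pi_L\Big)\delta(\omega+\Pi^-)h_2\Big\ra
=N X(\omega).
\end{gathered}
\label{soft}
\ee
The last line defines $X$. Invariance under rotations about the axis removes the
structures $\chi_1h_2$ and $\chi_1\Pi_Rh_2$, and more generally all odd powers of
$\lambda$ in $T$. The equation of motion $\chi_1\Pi_L+\chi_2\Pi^-=0$ implies
\be
\Big(\chi_2+\chi_1\frac1{\Pi^-}\Pi_L\Big)\Pi^-=\chi_1\frac1{\Pi^-}[\Pi_L,\Pi^-].
\ee
The commutator is a gluon field strength. Thus $X$ is a pure three-particle
quantity, proportional to
$\omega^{-1}\int_0^\omega d\omega_1\,\phi_3(\omega_1,\omega-\omega_1)/\omega_1$.
The twist-three distribution amplitude $\phi_3$ vanishes as $\omega_1\omega_2^2$ at
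small momenta \cite{BJM}, so there is no endpoint divergence. We define
\be
\xi=\lambda_B\int_0^\infty\frac{d\omega\,\phi_-(\omega)}{q^2/m_B-\omega+i0},\qquad
\xi_3=\lambda_B\int_0^\infty\frac{d\omega\,X(\omega)}{q^2/m_B-\omega+i0}.
\label{xi}
\ee
The first integral also occurs in $B\to\pi\ell^+\ell^-$ \cite{BFS}.

Since $\Pi^+$ is negligible next to $k_1^+$ and $q^+$, each propagator has the form
\be
\hat K^{-1}=\begin{pmatrix}1/K^+&0\\0&0\end{pmatrix}
+\binom{-K_L/K^+}{1}\Big(K^--\frac{K_RK_L}{K^+}\Big)^{-1}(-K_R/K^+,\;1).
\ee
Up to relative order $\lambda^2$, the scalar factors of the two propagators are
\be
G_1=\left[\Pi^--t_1(\Pi_L+\Pi_R)\right]^{-1},\qquad G=(s+\Pi^-+i0)^{-1}.
\ee
Both are of order $\lambda^{-2}$, while $t_i\sim\lambda$. Multiplying the matrices
in Eq.~(\ref{T}) and writing $Y=(\chi_1+t_1\chi_2)G_1$, we find at order
$\lambda^{-2}$
\be
\begin{aligned}
\tfrac12T_{--}&=(t_2-t_1)\la YGh_2\ra,\\
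\tfrac12T_{-+}&=\la Yh_1\ra+t_2\la YGh_2\ra
-\Big\la\chi_1\frac1{\Pi^-}\Pi_LGh_2\Big\ra,\\
\tfrac12T_{+-}&=\frac1z\la\chi_2Gh_2\ra,\qquad T_{++}=0 .
\end{aligned}
\label{Thel}
\ee

The quantities $\la Yh_i\ra$ describe the emission of one photon. They are fixed by
Eq.~(\ref{Bgamma}), where $\Sigma_1^-$ has the block
$\sqrt2\,z\binom1{t_1}(-t_1,\;1)$:
\be
\la Yh_1\ra=-N/\lambda_B,\qquad \la Yh_2\ra=-t_1N/\lambda_B .
\ee
In $\la YGh_2\ra$ we first substitute $sG=1-\Pi^-G$. This avoids the spurious
singularity at $\omega=0$ that a direct expansion of $G_1$ would produce. We then
expand
\[
Y\Pi^-=\chi_1+t_1\Big[\chi_2+\chi_1\frac1{\Pi^-}(\Pi_L+\Pi_R)\Big]+O(\lambda^2).
\]
Equation (\ref{soft}) now gives
\be
s\la YGh_2\ra=-\frac{t_1N}{\lambda_B}(1+\xi_3),\qquad
\Big\la\chi_1\frac1{\Pi^-}\Pi_LGh_2\Big\ra=\frac{N}{\lambda_B}(\xi_3-\xi).
\ee
Inserting these in Eq.~(\ref{Thel}) and using Eq.~(\ref{t}), we obtain
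\be
(T_{--},\,T_{-+},\,T_{+-},\,T_{++})
=\frac{2N}{\lambda_B}\left(\frac{1+\xi_3}{z},\;\xi,\;\frac{\xi}{z},\;0\right).
\ee
The three-particle term has cancelled for opposite helicities. Adding the other
ordering of the photons gives
\be
W^B_{--}=wQ_u\frac{1+\xi_3}{z\bar z},\qquad
W^B_{-+}=wQ_u\Big(1+\frac1{\bar z}\Big)\xi,\qquad W^B_{++}=0 .
\label{WBsmall}
\ee

There are two checks. For $q^2\gg m_B\Lambda$ the functions $\xi$ and $\xi_3$
vanish, and Eq.~(\ref{WBsmall}) joins the small-$s$ limit of Eq.~(\ref{WB}).
Also, a massless quark pair annihilates at tree level only into photons of
opposite helicity. The $(--)$ amplitude can thus have an absorptive part only if a
gluon is present, which is what we found.

\subsection{The total annihilation amplitude}

At small $s$ we have $z=x_1$ and $\bar z=x_2$ up to power corrections. Equations
(\ref{Wpi}), (\ref{WB}) and (\ref{WBsmall}) therefore combine into one formula,
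valid at leading power in both regions:
\be
\boxed{\;\begin{aligned}
W_{--}&=\frac{w}{x_1x_2}\left[\frac23\,(1+2s+\xi_3)+a_\pi\,s(1+s)\right],\\
W_{-+}&=w\left[\frac23\Big(1+\frac1{x_2}\Big)\xi-(1+2a_\pi)\frac{s_1}{x_1}\right],
\qquad W_{++}=0 .
\end{aligned}\;}
\label{W}
\ee

For $\bar B^0\to\pi^0\gamma\gamma$ the pion is made by the current
$\bar u\gamma^\mu P_Lu$, with coefficient $a_2$. The spectator has charge $Q_d$,
the field $\varphi$ is neutral and $g_\pm=\pm Q_uI$. With
$\pi^0=(u\bar u-d\bar d)/\sqrt2$, the amplitude is $-1/\sqrt2$ times that of
Eqs.~(\ref{norm}) and (\ref{H}), with $W_{++}=0$ and
\be
\begin{aligned}
W_{--}&=-\frac{a_2}{2a_1}\,\frac{w}{x_1x_2}
\left[\frac13(1-s+\xi_3)+2(1+a_\pi)s(1+s)\right],\\
W_{-+}&=-\frac{a_2}{2a_1}\,w
\left[\frac13\Big(1+\frac1{x_2}\Big)\xi+2(1+a_\pi)\frac{s_1}{x_1}\right].
\end{aligned}
\ee
Since $a_2/2a_1\simeq0.07$, annihilation is much smaller in the neutral mode. From
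now on we consider charged mesons.

\section{Results}

We write $\lambda_c/\lambda_u=-re^{i\gamma}$. Including the factor $1/2$ for
identical photons, the Dalitz distributions are
\be
\frac{d^2Br(B^\mp)}{ds\,dx_1}=B_0\left(S\pm2r\sin\gamma\;\Delta\right),\qquad
B_0=\frac{G_F^2\alpha^2m_B^5|\lambda_u|^2\tau_B}{256\pi^5}\simeq1.22\times10^{-8},
\ee
where, with sums over the four helicities,
\be
S=\sum\left(|H^u-r\cos\gamma\,H^c|^2+r^2\sin^2\!\gamma\,|H^c|^2\right),\qquad
\Delta=\sum\im(H^{u*}H^c).
\ee
The CP asymmetry is
\be
{\cal A}_{CP}=\frac{d\Gamma(B^-)-d\Gamma(B^+)}{d\Gamma(B^-)+d\Gamma(B^+)}
=2r\sin\gamma\,\frac{\Delta}{S}.
\ee
Substituting Eq.~(\ref{H}) and defining $V=\re W_{--}+L-2sD$, we get
\be
\Delta=L\,V\,\im\kappa_c
+sD\left(\frac{s_1}{x_2}\im W_{-+}+\frac{s_2}{x_1}\im W_{+-}\right)
+(2sD-L\,\re\kappa_c)\,\im W_{--}.
\label{Delta}
\ee
Equations (\ref{W}) and (\ref{Delta}) are our main results. The mechanism of
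\cite{CJMM} is the part $L^2\im\kappa_c$ of the first term.

Table 1 evaluates these formulae for equal photon energies. The inputs are listed
in the Appendix and give $w=0.156$. For $0.3\le s\le0.6$ the dipole term cancels
much of the up triangle in $V$, and $W_{--}$ is at least ten times larger than
what remains.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|c|c|c|c|c|c|cc|cc|}\hline
 & & & & & & \multicolumn{2}{c|}{full} & \multicolumn{2}{c|}{$w=0$}\\
$s$ & $W_{--}$ & $W_{-+}$ & $L$ & $2sD$ & $\kappa_c$ & $S$ & ${\cal A}_{CP}$ & $S$ & ${\cal A}_{CP}$\\ \hline
0.1 & 0.419 & $0.065-0.247i$ & 0.053 & 0.006 & $-0.06$ & 0.33 & $-0.016$ & 0.0024 & 0\\
0.2 & 0.416 & $0.029-0.062i$ & 0.058 & 0.013 & $-0.16$ & 0.22 & $-0.012$ & 0.0068 & 0\\
0.3 & 0.409 & $-0.005-0.016i$ & 0.065 & 0.024 & $-0.41$ & 0.25 & $-0.004$ & 0.027 & 0\\
0.4 & 0.401 & $-0.017-0.004i$ & 0.073 & 0.041 & $-0.41-0.60i$ & 0.29 & $-0.31$ & 0.069 & $-0.10$\\
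0.5 & 0.392 & $-0.017-0.001i$ & 0.083 & 0.066 & $-0.15-0.70i$ & 0.29 & $-0.39$ & 0.089 & $-0.05$\\
0.6 & 0.382 & $-0.012$ & 0.096 & 0.109 & $0.02-0.70i$ & 0.32 & $-0.37$ & 0.13 & $+0.03$\\ \hline
\end{tabular}
\caption{\em Amplitudes, CP-averaged rate and CP asymmetry for
$B^\mp\to\pi^\mp\gamma\gamma$ at $x_1=x_2$, with and without annihilation. The rows
$s=0.3$ to $0.5$ lie among the charmonium resonances, where the one-loop
$\kappa_c$ is not a local prediction.}
\end{table}

For integrated quantities we require $|\cos\theta|\le1/2$, where $\theta$ is the
angle between the pion and a photon in the diphoton frame. This means
$(1+3s)/4\le x_1\le(3+s)/4$, and it excludes soft photons and the $\rho$. In the
window $0.1\le s\le0.25$, or $1.67\le\sqrt{q^2}\le2.64$~GeV, we find
\be
Br\simeq2\times10^{-10},\qquad\text{against}\quad 4\times10^{-12}\quad
\text{without annihilation}.
\ee
The strong phase of $\xi$ is large here, but the asymmetry is only about $-1\%$.
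The phase resides in the opposite-helicity amplitudes, where the triangle is
absent and the dipole term is proportional to $s$. Corrections of order
$\alpha_s$ and $\Lambda/m_B$ can compete with so small an asymmetry.

Above the narrow charmonia, at $\sqrt{q^2}=4.1$~GeV ($s=0.6$) and $x_1=x_2$,
\be
{\cal A}_{CP}\simeq-0.37 .
\label{ACP}
\ee
This depends little on $\lambda_B$: halving or doubling $w$ gives $-0.30$ in both
cases. It is more sensitive to the charm loop. Halving or doubling $a_2$ gives
$-0.20$ or $-0.54$.

In the U-spin limit the same amplitudes describe $B^\mp\to K^\mp\gamma\gamma$, with
$r$ replaced by about $-48$. The rate differences of the two modes are then equal
and opposite, as U-spin requires \cite{Gronau}. At the point (\ref{ACP}) the kaon
asymmetry is about $+0.05$, so CP violation is present in that mode too.

Equation (\ref{ACP}) relies on local quark-hadron duality. The integrated rate
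difference does not, because $\Delta$ is linear in the charm loop. The role of
linearity in such questions was explained in \cite{duality}. Keep the factorized
form of the amplitude, but let $\kappa_c$ be the full form factor of the charm
axial current, resonances included. Neglecting OZI-suppressed terms, it obeys the
anomaly sum rule \cite{ASR},
\be
\int ds\,\rho(s)=1,\qquad \rho(s)=-\frac{2}{\pi s}\,\im\kappa_c ,
\ee
for any $m_c$. For $0.3\le s\le0.6$ the last two terms of Eq.~(\ref{Delta}) are
negligible in the integral, and integration over $x_1$ gives
\be
Br(B^-)-Br(B^+)=-2\pi B_0\,r\sin\gamma\int_{0.3}^{0.6}ds\,\rho(s)K(s),
\ee
\be
K(s)=sL\left\{2w\left[\frac{2(1+2s)}{3(1+s)}+a_\pi s\right]\ln\frac{3+s}{1+3s}
+\frac{1-s}{2}(L-2sD)\right\}.
\ee
The kernel is nearly flat, with $3.1\le10^3K\le4.4$ in this window. Without
annihilation, $10^3|K|<0.3$. The $\eta_c$ pole contributes
\be
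R_{\eta_c}=\frac{3\pi^2}{2}f_{\eta_c}
\left[\frac{4\,\Gamma(\eta_c\to\gamma\gamma)}{\pi\alpha^2m_{\eta_c}^3}\right]^{1/2}
\simeq0.46
\ee
to the sum rule, with the lattice width of \cite{HPQCD}. For comparison, the
one-loop function with $m_c=1.5$~GeV puts only $0.23$ in the whole window. Assume
that $\rho\ge0$, as is true at one loop. The weight of the window then lies
between $0.46$ and $1$, and for our inputs
\be
2.6\times10^{-10}\;\lesssim\;Br(B^+)-Br(B^-)\;\lesssim\;8\times10^{-10}.
\label{bracket}
\ee
In the same approximation the $\eta_c$ contributes $1.3\times10^{-9}$ to the
average branching ratio of the window, and the continuum about $3\times10^{-10}$.
The integrated asymmetry is thus of order $-10\%$ even if the $\eta_c$ is not
vetoed.

The integrated asymmetry of \cite{CJMM} is not directly comparable, because its
denominator contains the $\eta$ peak. We also do not reproduce the triangle
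branching ratio of $3\times10^{-8}$ quoted there. Our triangle terms give about
$2\times10^{-10}$ over the whole phase space. A similar discrepancy was reported
for the kaon mode in \cite{HS}.

Non-factorizable effects may change the size and phase of the $\eta_c$ amplitude.
They cannot remove the asymmetry, since the Breit-Wigner phase varies across the
peak. This use of the $\eta_c$ width goes back to \cite{EGM}. Near the pole, let
the $\eta_c$ add $+Z$ to $H^c_{--}$ and $-Z$ to $H^c_{++}$, with
\be
Z=Z_0\,e^{i\vartheta}\,
\frac{m_{\eta_c}\Gamma_{\eta_c}}{m_{\eta_c}^2-q^2-im_{\eta_c}\Gamma_{\eta_c}}
\ee
and $\vartheta$ arbitrary. We neglect its penguin-induced part in $H^u$ and the
small asymmetry of the background. Then $\Delta=V\,\im Z$.

At the two half-maximum points $|Z|=Z_0/\sqrt2$, and the phases of $Z$ differ by
$\pi/2$. At one of them, therefore, $|\im Z|\ge Z_0/2$. The triangle inequality
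gives $\sqrt S\le\sqrt{S_0}+rZ_0$, where $S_0$ is the background. At that point
\be
|{\cal A}_{CP}|\;\ge\;\frac{r\sin\gamma\;V Z_0}{(\sqrt{S_0}+rZ_0)^2}
\qquad\text{for every }\vartheta .
\ee
For $x_1=x_2$ we have $V\simeq0.45$ and $S_0\simeq0.25$. The factorized value
$Z_0=LR_{\eta_c}m_{\eta_c}/(2\Gamma_{\eta_c})\simeq1.5$ gives
$|{\cal A}_{CP}|\gtrsim8\%$. A $B\to\pi\eta_c$ rate four times larger still gives
more than $4\%$.

All these numbers are lowest-order estimates. The annihilation rate scales as
$1/\lambda_B^2$. Power corrections may be sizeable, since the pion and photon
energies reach down to about $1$~GeV. The coefficient $a_2$ is small and strongly
scale dependent, and its complex $O(\alpha_s)$ correction has not been computed
for this process. That is the main uncertainty of Eqs.~(\ref{ACP}) and
(\ref{bracket}). The continuum rates are beyond the reach of present experiments,
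so the $\eta_c$ region is the most likely place for a first measurement of the
asymmetry.

\section*{Appendix}

The Wilson coefficients and quark masses are those of \cite{CJMM}:
\[
C_1=-0.222,\quad C_2=1.09,\quad C_7=-0.301,\quad
m_b=4.8~{\rm GeV},\quad m_c=1.5~{\rm GeV}.
\]
The other inputs are the representative values
\begin{gather*}
m_B=5.279~{\rm GeV},\quad \tau_B=1.638~{\rm ps},\quad \alpha=1/137,\quad
G_F=1.166\times10^{-5}~{\rm GeV}^{-2},\\
f_B=0.190~{\rm GeV},\quad f_\pi=0.130~{\rm GeV},\quad
\lambda_B=0.40~{\rm GeV},\quad a_\pi=0.1,\\
|\lambda_u|=3.6\times10^{-3},\quad |\lambda_c|=9.4\times10^{-3},\quad \gamma=66^\circ,\\
m_{\eta_c}=2.984~{\rm GeV},\quad \Gamma_{\eta_c}=30.5~{\rm MeV},\quad
f_{\eta_c}=0.398~{\rm GeV},\quad \Gamma(\eta_c\to\gamma\gamma)=6.8~{\rm keV}.
\end{gather*}
The form factors are \cite{BZ}, with $q^2$ in GeV$^2$,
\[
f_+=\frac{0.744}{1-q^2/28.3}-\frac{0.486}{1-q^2/40.73},\qquad
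f_0=\frac{0.258}{1-q^2/33.81}.
\]
In the numerical estimates we set $\xi_3=0$ and use the model
$\phi_-=e^{-\omega/\lambda_B}/\lambda_B$ \cite{GN}, for which
\[
\xi=e^{-y}\left[{\rm Ei}(y)-i\pi\right],\qquad y=q^2/(m_B\lambda_B).
\]
The numbers in the text follow by substitution in the closed formulae and
low-order quadrature. For the low-mass window, $\int S\,dx_1\simeq0.170$, $0.114$,
$0.096$ and $0.089$ at $s=0.10$, $0.15$, $0.20$ and $0.25$. Simpson's $3/8$ rule
then gives $\int S\,ds\,dx_1\simeq0.017$.

\end{document}
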